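# A short proof of the ECH index inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Hutchings's index inequality for holomorphic curves in four-dimensional symplectic cobordisms, including the partition conditions in the case of equality. The proof uses no asymptotic expansion, no induction on cablings and no Pick's formula, and it treats elliptic and hyperbolic orbits together. We also give short proofs of the three other main theorems of *The embedded contact homology index revisited*.

## 1. Introduction

Let $X$ be a four-dimensional symplectic cobordism, or a symplectization. Its cylindrical ends lie over closed three-manifolds with stable Hamiltonian structures, and all Reeb orbits are nondegenerate. Let $J$ be any admissible almost complex structure, not necessarily generic. The definitions are recalled in §2.

**Theorem A** (Hutchings [H2, Theorem 4.15]). *Every simple holomorphic curve $C$ in $X$, connected or not, satisfies*
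$$\operatorname{ind}(C)\le I(C)-2\delta(C).$$
*If equality holds, then at each embedded Reeb orbit the multiplicities of the positive ends of $C$ form the outgoing partition of their sum, and those of the negative ends form the incoming partition.*

### Previous proofs

Hutchings proved the inequality for mapping tori in [H1] and in general in [H2]. The proof in [H2], outlined again in [H3, §5.1], is the simplest one I know of. It uses the relative adjunction formula to reduce the theorem to a bound on the writhe of the braids at infinity. That bound then needs four ingredients:

1. Siefring's relative asymptotic formula and higher-order expansion [S1, Theorems 2.2 and 2.3], which extend [HWZ1].
2. The relation between winding numbers of eigenfunctions and the Conley–Zehnder index [HWZ2].
3. A writhe estimate for one end, proved by induction on cablings, and a separate linking estimate for two ends [H1, §6].
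4. A combinatorial inequality, proved separately for the three types of orbit, with Pick's formula in the elliptic case [H2, §4].

Siefring's intersection theory [S2] rests on the same analysis. Rooney [R] sharpens the inequality at hyperbolic orbits by refining the same steps.

### What is new

The theorem is Hutchings's, and we keep his reduction to a writhe bound. The new part is the proof of that bound.

- Ingredients 2 and 3 are replaced by one estimate for a pair of strands (Lemma 2). It comes from the triangle inequality and comparison for a scalar ODE.
- Ingredient 4 is replaced by a termwise comparison using the monotonicity of $\lfloor x\rfloor+\lceil x\rceil$ (Proposition 3). It covers all orbit types and gives the equality case at once.
- Ingredient 1 is removed. We need only a subsequential limit of the difference of two strands (Lemma 1). Section 4 obtains it from Jensen's formula and rescaling, with no exponential estimates.

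Thus §3 is the whole proof for a reader who grants [S1], as [H2] does. With §4, it needs none of the four ingredients. Section 5, which is not needed for Theorem A, proves the union inequality, the inequality $J_+\ge0$, and the existence of the absolute grading.

Several ideas are borrowed. Sums of relative winding numbers over pairs of sheets appear in [S2]. The improvement by a greatest common divisor appears in [H1, S2], and the polygon $\Lambda$ is the one in [H2]. The rescaling points in §4 are the Pólya peaks of value distribution theory [E].

## 2. Definitions and standard facts

On the ends of $X$, the structure $J$ is independent of the cylindrical coordinate $s$. It sends $\partial_s$ to the Reeb field $R$ and restricts to a compatible complex structure on the plane field $\xi$.

A holomorphic curve has a punctured compact domain and is nonconstant on each component. At each puncture it is asymptotic to the cylinder over an iterate $\gamma^q$ of an embedded orbit $\gamma$, and $q$ is the *multiplicity* of that end. As usual, "asymptotic" means that in holomorphic cylindrical coordinates the difference from the orbit cylinder tends to zero with all derivatives. (By elliptic regularity, $C^1$ convergence as in [S2, §2.3] is equivalent.) The curve is *simple* if no union of its components factors through a branched cover of degree greater than one.

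**Rotation numbers.** Fix a trivialization $\tau$ of $\xi$ over each embedded orbit $\gamma$, and let $\theta$ be the rotation number of the linearized flow. It is irrational if $\gamma$ is elliptic, in $\mathbb Z$ if $\gamma$ is positive hyperbolic, and in $\frac12+\mathbb Z$ if $\gamma$ is negative hyperbolic. In all cases
$$\operatorname{CZ}_\tau(\gamma^k)=\operatorname{cz}(k\theta),\qquad\text{where }\operatorname{cz}(x):=\lfloor x\rfloor+\lceil x\rceil .$$
The function $\operatorname{cz}$ is odd and nondecreasing, and $\operatorname{cz}(x+p)=\operatorname{cz}(x)+2p$ for $p\in\mathbb Z$.

**Partitions.** Take the upper boundary of the convex hull of the points $(k,\lfloor k\theta\rfloor)$, $0\le k\le m$. The *outgoing partition* of $m$ consists of the horizontal distances between consecutive lattice points on this boundary. The *incoming partition* is the outgoing partition for $-\theta$. This gives $(1,\dots,1)$ at a positive hyperbolic orbit, and $(2,\dots,2)$ or $(2,\dots,2,1)$ at a negative hyperbolic orbit, in agreement with [H2].

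**Sign convention.** At a negative end, reverse both $s$ and the direction of $\gamma$. The end becomes a positive end for the field $-R$. Rotation numbers, writhes and linking numbers change sign, and the incoming partition becomes the outgoing one. We always make this change, so we need only discuss positive ends. A sum $\sum_\gamma$ runs over the orbits at the positive and negative ends of $X$, counted separately even in a symplectization.

**The indices.** Let $q_1,\dots,q_n$ be the multiplicities of the ends of $C$ at $\gamma$, and let $m$ be their sum. Then
$$I(C)=c_\tau(C)+Q_\tau(C)+\sum_\gamma\sum_{k=1}^m\operatorname{cz}(k\theta),$$
$$\operatorname{ind}(C)=-\chi(C)+2c_\tau(C)+\sum_\gamma\sum_{j=1}^n\operatorname{cz}(q_j\theta).$$
Here $c_\tau$ is the first Chern number of $TX$ relative to $\tau$ and $\partial_s$. To define $Q_\tau$, represent two relative homology classes by surfaces $\Sigma,\Sigma'$ in a large truncation of $X$, ending on disjoint braids around the orbits. Set
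$$Q_\tau(\Sigma,\Sigma')=\#(\Sigma\cap\Sigma')-\sum_\gamma\operatorname{lk}_\tau(\partial\Sigma,\partial\Sigma'),\qquad Q_\tau(C)=Q_\tau(C,C).$$
This is a symmetric bilinear pairing of relative homology classes, and $I$ does not depend on $\tau$.

**Standard facts.** We use interior $W^{1,p}$ estimates for $\bar\partial$, the spectral theorem for a self-adjoint elliptic operator on a circle, and two local results.

**(F1) Similarity principle** [MS, §2.3]. Let $h$ be a complex-valued solution of $h_s+ih_t+Bh=0$, where $B$ is a continuous real $2\times2$ matrix function. Then locally $h$ is a holomorphic function times a continuous nowhere zero function.

**(F2) Local structure** [M, MW]. Near any point, a holomorphic curve in an almost complex four-manifold consists of branched covers of finitely many discs, which are embedded and disjoint away from that point. Distinct discs intersect positively. An isolated singularity can be perturbed locally to an immersion, holomorphic for a nearby almost complex structure, with positive transverse double points.

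The total number of these double points is, by definition, $\delta(C)$.

## 3. Proof of Theorem A

### 3.1. Strands

Near $\mathbb R\times\gamma$ choose coordinates $(s,t,z)\in\mathbb R\times\mathbb R/\mathbb Z\times D^2$, with $s$ and $t$ scaled by the period and $\gamma=\{z=0\}$. Along $\gamma$, let the $z$-planes be $\xi$, unitarily trivialized in the class $\tau$. The linearized Reeb flow is $z'=iS(t)z$ with $S(t)$ a real symmetric matrix. Hence
$$dz(J\partial_s)=iS(t)z+O(|z|^2).\tag{1}$$

For $\nu\in\mathbb R$ consider the equation
$$e'=i(S(t)+\nu)e.\tag{2}$$
The argument $\varphi$ of a nonzero solution satisfies
$$\varphi'=\nu+\langle S(t)e^{i\varphi},e^{i\varphi}\rangle.\tag{3}$$
Let $\rho(\nu)=\lim_{t\to\infty}\varphi(t)/(2\pi t)$ be the Poincaré rotation number of (3), which is the same for all solutions. Then $\rho(0)=\theta$, and $\rho$ is nondecreasing by comparison of solutions of (3).

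Let $N$ be a common multiple of the $q_j$, and pass to the cover $t\in\mathbb R/N\mathbb Z$. For large $s$, the ends at $\gamma$ lift to $m$ graphs $z=z_a(s,t)$, which we call *strands*. Each $z_a$ tends to zero with all derivatives. An end of multiplicity $q$ gives $q$ strands, namely the integer translates in $t$ of one $q$-periodic function.

For a function $g(s,t)$ put
$$\nu(g)=\limsup_{s\to\infty}\frac1s\log\max_t|g(s,t)|.$$
If $g$ has no zeros for large $s$, let $\operatorname{rot}g$ be $1/N$ times the winding number of $g(s,\cdot)$ for large $s$.

**Lemma 1.** *Let $g=z_a$ or $g=z_a-z_b$, and suppose $g$ is not identically zero near infinity. Then $g$ has no zeros for large $s$, and $-\infty<\nu(g)\le0$. Along some sequence $s\to\infty$, positive multiples of $g(s,\cdot)$ converge uniformly to a nonzero solution of (2) with $\nu=\nu(g)$. In particular,*
$$\operatorname{rot}g=\rho(\nu(g)).$$

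The proof is in §4.

By the lemma, two strands either coincide or are disjoint near infinity. So the image of a curve is embedded outside a compact set. By (F2), the image has finitely many singularities, and the curve factors through its normalization. For a simple curve this factorization has degree one. Thus its strands are distinct and $\delta(C)$ is finite.

### 3.2. Two strands

If strand $a$ belongs to an end of multiplicity $q$, define its *slope* to be $r_a=\lfloor q\theta\rfloor/q$.

**Lemma 2.** *A nonzero strand satisfies $\operatorname{rot}z_a\le r_a$. Two distinct strands satisfy*
$$\operatorname{rot}(z_a-z_b)\le\max(r_a,r_b).$$
*Suppose moreover that they belong to one end of multiplicity $q$, and that $z_b(s,t)=z_a(s,t+\ell)$ with $\ell$ and $\ell r_a$ integers. Then $\operatorname{rot}(z_a-z_b)\le r_a-1/q$.*

*Proof.* We have $\operatorname{rot}z_a=\rho(\nu(z_a))\le\rho(0)=\theta$. Also $\operatorname{rot}z_a\in\frac1q\mathbb Z$, since $z_a$ is $q$-periodic. This proves the first claim.

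For the second, suppose $\nu(z_a)\ge\nu(z_b)$. Then $z_a$ is nonzero, and the triangle inequality gives $\nu(z_a-z_b)\le\nu(z_a)$. Applying $\rho$ gives $\operatorname{rot}(z_a-z_b)\le\operatorname{rot}z_a\le r_a$.

For the third, $g=z_a-z_b$ is $q$-periodic, so it suffices to exclude $\operatorname{rot}g=r_a$. The sum $\sum_{k=0}^{q-1}g(s,t+k\ell)$ telescopes to zero. So the limit $e$ from Lemma 1 satisfies $\sum_{k=0}^{q-1}e(t+k\ell)=0$.

Let $\varphi$ be the argument of $e$. Both $\varphi(t)$ and $\varphi(t+\ell)-2\pi\ell r_a$ solve (3). If $\operatorname{rot}g=r_a$, their difference has mean zero over $[0,N]$, so they agree somewhere and hence everywhere. Then all the vectors $e(t+k\ell)$ point in the same direction, and they cannot sum to zero. ∎

### 3.3. The writhe bound

Let $C$ be simple, and let $w$ be the writhe of its braid at $\gamma$. The lifted braid has writhe $Nw$. Two of its strands have signed crossing number twice the winding number of their difference. Hence, summing over ordered pairs,
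$$w=\sum_{a\ne b}\operatorname{rot}(z_a-z_b).\tag{4}$$

**Proposition 3.** *We have*
$$w+\sum_{j=1}^n\operatorname{cz}(q_j\theta)\le\sum_{k=1}^m\operatorname{cz}(k\theta).$$
*Equality implies that $(q_1,\dots,q_n)$ is the outgoing partition of $m$.*

*Proof.* Order the ends by nonincreasing slope, and number the strands end by end. Put
$$\Lambda(k)=r_1+\dots+r_k,\qquad M_j=q_1+\dots+q_j,\qquad d_j=\gcd(q_j,\lfloor q_j\theta\rfloor),$$
with $\Lambda(0)=M_0=0$. The graph of $\Lambda$ is a concave polygon with lattice edge vectors $(q_j,\lfloor q_j\theta\rfloor)$, and $\Lambda(k)\le k\theta$.

The last claim of Lemma 2 applies to $q_j(d_j-1)$ ordered pairs in the $j$th end. So (4) gives
$$w+\sum_j(d_j-1)\le2\sum_{a<b}r_a=2\sum_{k=0}^{m-1}\Lambda(k)=\sum_{k=0}^{m-1}\operatorname{cz}(\Lambda(k)).\tag{5}$$
For the last equality, note first that $\Lambda(M_j)$ is an integer. If $M_{j-1}<k<M_j$, let $k'=M_{j-1}+M_j-k$. Then $\Lambda(k)+\Lambda(k')$ is an integer, so it equals $\lfloor\Lambda(k)\rfloor+\lceil\Lambda(k')\rceil$. Now sum over $k$.

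For $1\le k\le m$ define
$$y_k=\begin{cases}\Lambda(M_{j-1})+q_j\theta&\text{if }k=M_j,\\ \Lambda(k)&\text{otherwise.}\end{cases}$$
Then $y_k\le k\theta$ and $\lfloor y_k\rfloor=\lfloor\Lambda(k)\rfloor$. Also $\operatorname{cz}(y_{M_j})=\operatorname{cz}(\Lambda(M_{j-1}))+\operatorname{cz}(q_j\theta)$. Adding $\sum_j\operatorname{cz}(q_j\theta)$ to (5) therefore gives
$$w+\sum_j\operatorname{cz}(q_j\theta)+\sum_j(d_j-1)\le\sum_{k=1}^m\operatorname{cz}(y_k)\le\sum_{k=1}^m\operatorname{cz}(k\theta).$$
This proves the inequality.

Equality in the proposition forces $d_j=1$ for all $j$ and $\lfloor\Lambda(k)\rfloor=\lfloor k\theta\rfloor$ for all $k$. The concave polygon $\Lambda$ then lies on or above every point $(k,\lfloor k\theta\rfloor)$, and its vertices are among those points. So it is the upper boundary of their convex hull. Since $d_j=1$, its only lattice points are those over the $M_j$. Thus the $q_j$ form the outgoing partition. ∎

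### 3.4. Conclusion

It remains to recall the proof of the relative adjunction formula from [H1].

Let $\Sigma$ be an immersed surface with $\delta$ positive transverse double points, ending on braids of writhes $w_\gamma$. Let $\mathcal N$ be its normal bundle. Push $\Sigma$ off itself along a generic section of $\mathcal N$ that is constant and nonzero with respect to $\tau$ on the boundary. The two surfaces have intersection number $c_\tau(\mathcal N)+2\delta$, and their braids at $\gamma$ have linking number $w_\gamma$. Thus
$$c_\tau(\mathcal N)=Q_\tau(\Sigma)+\sum_\gamma w_\gamma-2\delta.\tag{6}$$

Apply this to a large truncation of $C$, perturbed as in (F2). The splitting $TX|_\Sigma=T\Sigma\oplus\mathcal N$ gives
$$c_\tau(C)=\chi(C)+Q_\tau(C)+\sum_\gamma w_\gamma-2\delta(C).\tag{7}$$
Substituting in the definitions of the two indices, we obtain
$$I(C)-\operatorname{ind}(C)-2\delta(C)=\sum_\gamma\Big(\sum_{k=1}^m\operatorname{cz}(k\theta)-\sum_{j=1}^n\operatorname{cz}(q_j\theta)-w_\gamma\Big).$$
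By Proposition 3, each summand is nonnegative and vanishes only if the partition condition holds at $\gamma$. This proves Theorem A. ∎

## 4. Proof of Lemma 1

The cylinder $\{z=0\}$ is holomorphic, so the case $g=z_a$ is covered by allowing $z_b=0$. Parametrize strand $a$ holomorphically as $u=(\psi,z_a\circ\psi)$, where $\psi-\mathrm{id}$ tends to zero with all derivatives.

**Step 1: a linear equation.** Let $G=z-z_b(s,t)$. Along the graph of $z_b$, the kernel of $dG$ is $J$-invariant. So there $dG\circ J=J_b\,dG$ for a complex structure $J_b(s,t)$ on $\mathbb R^2$, which tends to $i$ with all derivatives. The matrix $\Phi=\frac12(1-iJ_b)$ tends to the identity and satisfies $\Phi J_b=i\Phi$.

Put $F=\Phi G$. Then $dF$ is complex linear along the graph. So the form
$$\Omega=dF+i\,dF\circ J$$
vanishes at every point where $G=0$. As $s\to\infty$, it converges with all derivatives to $\Omega_0=dz+i\,dz\circ J$. By (1), $\Omega_0(\partial_s)=-S(t)z+O(|z|^2)$.

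Let $h=F\circ u=(\Phi g)\circ\psi$. Since $u_t=Ju_s$, we have $h_s+ih_t=\Omega(u_s)$. Write $\Omega$ as the integral of its $z$-derivative along the segment from $z_b$ to $z_a$. Since $z_a,z_b\to0$, $u_s\to\partial_s$ and $\Phi\to1$, this gives
$$h_s+ih_t+(S(t)+E(s,t))h=0,\tag{8}$$
where $E$ is a smooth real matrix function tending uniformly to zero as $s\to\infty$. Work on a half-cylinder $s\ge s_0$ with $s_0$ large. There $h\not\equiv0$, and $\nu:=\nu(h)=\nu(g)\le0$.

**Step 2: $\nu$ is finite.** By (F1), the zeros of $h$ are isolated and have finite positive order. So the winding number $W(s)$ of $h(s,\cdot)$ is defined outside a discrete set, is nondecreasing, and jumps at every zero.

Also by (F1), the function $\int_0^N\log|h(s,t)|\,dt$ is continuous in $s$. Divide (8) by $h$, take real parts and integrate. This gives Jensen's formula
$$\frac d{ds}\int_0^N\log|h|\,dt=2\pi W(s)+O(1)$$
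outside the discrete set. The right side is bounded below, so $\nu>-\infty$.

**Step 3: rescaling.** The continuous function $f(s)=\log\max_t|h(s,t)|-\nu s$ satisfies $\limsup f(s)/s=0$. So for $\varepsilon>0$, the function $f(s)+\varepsilon s$ is unbounded above, while $f(s)-\varepsilon s\to-\infty$.

Choose an arbitrarily large $s'$ at which $f(s)+\varepsilon s$ is at least all its earlier values. Then choose $s''$ maximizing $f(s)-\varepsilon s$ on $[s',\infty)$. Considering $s\ge s'$ and $s\le s'$ in turn gives
$$f(s)\le f(s'')+\varepsilon|s-s''|\qquad\text{for all }s\ge s_0.$$
Taking $\varepsilon=1/n$, we obtain points $s_n\to\infty$ such that
$$h_n(s,t):=\frac{h(s_n+s,t)}{\max|h(s_n,\cdot)|}\qquad\text{satisfies}\qquad|h_n(s,t)|\le e^{\nu s+|s|/n}.$$

By (8) and the interior $W^{1,p}$ estimate with $p>2$, a subsequence converges locally uniformly on $\mathbb R\times\mathbb R/N\mathbb Z$. The limit is a weak, hence smooth, solution of
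$$\partial_sh_\infty=(-i\partial_t-S)h_\infty,\qquad\text{with }\max|h_\infty(0,\cdot)|=1\text{ and }|h_\infty|\le e^{\nu s}.$$

Expand $h_\infty$ in an orthonormal eigenbasis of the self-adjoint operator $-i\partial_t-S$ on $L^2(\mathbb R/N\mathbb Z,\mathbb R^2)$. A coefficient belonging to the eigenvalue $\kappa$ has the form $ce^{\kappa s}$. It is $O(e^{\nu s})$ on the whole real line, so it vanishes unless $\kappa=\nu$. Therefore $h_\infty=e^{\nu s}e(t)$, where $e(t)$ is a nonzero solution of (2). By uniqueness for (2), $e(t)$ never vanishes.

It follows that $W(s_n)=N\rho(\nu)$ for all large $n$ in the subsequence. Since $W$ is monotone, it is eventually constant, so $h$ has no zeros for large $s$. Finally $g=\Phi^{-1}(h\circ\psi^{-1})$, with $\Phi\to1$ and $\psi-\mathrm{id}\to0$. So $g$ has no zeros for large $s$, and $g(s_n,\cdot)/\max|h(s_n,\cdot)|$ converges uniformly to $e(\cdot)$. ∎

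## 5. The other three theorems of [H2]

### 5.1. Unions and multiple covers

For distinct simple irreducible curves $A,B$, let $A\cdot B$ be their algebraic intersection number. Following [H2], put
$$A\cdot A=\tfrac12\big(2\operatorname{genus}(A)-2+\operatorname{ind}(A)+\operatorname{hyp}(A)+4\delta(A)\big),$$
where $\operatorname{hyp}(A)$ counts the ends at hyperbolic orbits. Extend this bilinearly to arbitrary curves, using their covering multiplicities.

**Theorem B** [H2, Theorem 5.1]. *Any two holomorphic curves satisfy $I(C\cup C')\ge I(C)+I(C')+2\,C\cdot C'$.*

*Proof.* The counting follows [H2], with Lemma 2 as its only analytic input. For distinct strands put $\kappa(a,b)=2\operatorname{rot}(z_a-z_b)$. Put $\kappa(a,a)=2r_a$ at an elliptic orbit and $\kappa(a,a)=2\theta$ at a hyperbolic orbit. For simple irreducible curves $A,B$,
$$2A\cdot B=2Q_\tau(A,B)+\sum_\gamma\sum_{a\in A,\,b\in B}\kappa(a,b).$$
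For $A\ne B$ this is the definition of $Q_\tau$. For $A=B$ it follows by substituting (4) and (7) in the definition of $A\cdot A$.

By bilinearity it suffices to prove, at each orbit,
$$\sum_{a,b}\kappa(a,b)\le\Big(\sum_{k=1}^{m+m'}-\sum_{k=1}^{m}-\sum_{k=1}^{m'}\Big)\operatorname{cz}(k\theta).$$
Here $a$ and $b$ run over the $m$ and $m'$ strands of the simple curves underlying $C$ and $C'$, repeated according to covering multiplicity.

At a hyperbolic orbit, $\kappa\le2\theta$ and the right side is $2\theta mm'$.

At an elliptic orbit, replace $\kappa(a,b)$ by its upper bound $2\max(r_a,r_b)$. Remove an end of smallest slope, say from the first list, and let $q$ be its multiplicity. The left side drops by $2qP$, where $P=\sum_br_b$ is an integer with $P\le m'\theta$. The right side drops by
$$\sum_{k=m-q+1}^m\big(\operatorname{cz}(k\theta+m'\theta)-\operatorname{cz}(k\theta)\big)\ge2qP.$$
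Induction on the number of ends finishes the proof. ∎

### 5.2. The filtration $J_+$

Let $\|m\|$ be the number of integers $0\le k<m$ with $k\theta\in\mathbb Z$. For $m>0$ it equals $1$, $m$ or $\lceil m/2\rceil$ at an elliptic, positive hyperbolic or negative hyperbolic orbit, respectively. The definitions in [H2, §6] read
$$J_0=-c_\tau+Q_\tau+\sum_\gamma\sum_{k=0}^{m-1}\operatorname{cz}(k\theta),\qquad J_+=J_0+\sum_{\gamma\text{ at }+\infty}\|m\|-\sum_{\gamma\text{ at }-\infty}\|m\|.$$

**Theorem C** [H2, Theorem 6.6]. *Every holomorphic curve $C$ in the symplectization of a contact three-manifold satisfies $J_+(C)\ge0$.*

*Proof.* First let $C$ be simple. By (7),
$$J_0(C)=-\chi(C)+2\delta(C)+\sum_\gamma D_\gamma,\qquad D_\gamma:=\sum_{k=0}^{m-1}\operatorname{cz}(k\theta)-w_\gamma.$$
Consider the following subsets of $\{0,\dots,m-1\}$:
$$K=\{k:k\theta\in\mathbb Z\},\qquad L=\{k:\Lambda(k)\in\mathbb Z\},\qquad V=\{M_0,\dots,M_{n-1}\}\subset L.$$
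We have $|L\setminus V|=\sum_j(d_j-1)$. Also $\operatorname{cz}(x)$ is even exactly when $x\in\mathbb Z$, so $\operatorname{cz}(k\theta)>\operatorname{cz}(\Lambda(k))$ on the symmetric difference $K\triangle L$. Thus (5) gives
$$D_\gamma\ge|K\triangle L|+|L\setminus V|\ge|K\triangle V|\ge\big|\,\|m\|-n\,\big|.$$
Hence $n+D_\gamma+\|m\|\ge2n$ and $n+D_\gamma-\|m\|\ge0$. Use the first at $+\infty$ and the second at $-\infty$ to get
$$J_+(C)\ge\sum_{\text{components}}\big(2\operatorname{genus}-2+2\,\#\{\text{positive ends}\}\big).$$
This is nonnegative, since in the contact case every component has a positive end by the maximum principle.

In general, $J_+$ depends only on the orbit sets and the relative homology class. As in [H3, §3], replace each $d$-fold covered curve other than a cylinder $\mathbb R\times\gamma$ by $d$ generic translates in $s$. This gives a simple curve containing no such cylinder, together with covers of such cylinders. It remains to show that $J_+$ does not decrease when $d$ copies of $\mathbb R\times\gamma$ are added to a curve $C_1$ that does not contain it.

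Use the same $\tau$ at both ends of the cylinder. Then its $c_\tau$ and $Q_\tau$ vanish, and $\theta_-=-\theta_+$ by our sign convention. Let $m_\pm\ge0$ be the total multiplicities of $C_1$ at $\gamma$. Let $P_\pm$ be the sums of the slopes of its strands there, which are integers with $P_\pm\le m_\pm\theta_\pm$.

Positivity of intersections and Lemma 2 give $Q_\tau(C_1,\mathbb R\times\gamma)\ge-P_+-P_-$. Since $\operatorname{cz}(k\theta_+)+\operatorname{cz}(k\theta_-)=0$, the increase in $J_0$ is at least
$$\sum_\pm\sum_{k=0}^{d-1}\big(\operatorname{cz}(m_\pm\theta_\pm+k\theta_\pm)-\operatorname{cz}(P_\pm+k\theta_\pm)\big).$$
Every term is nonnegative. The term with sign $+$ and $k=0$ is positive unless $m_+\theta_+\in\mathbb Z$.

The change in $J_+-J_0$ is the number of elements of the subgroup $\{k\in\mathbb Z:k\theta_+\in\mathbb Z\}$ in $[m_+,m_++d)$, minus the number in $[m_-,m_-+d)$. This is at least $-1$, and it is at least $0$ if $m_+$ lies in the subgroup. So $J_+$ does not decrease. ∎

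### 5.3. The absolute grading

Let $Y$ be closed and connected, with a nondegenerate stable Hamiltonian structure. An *orbit set* is a finite set of embedded orbits with positive integer multiplicities. The group $\mathbb Z=\pi_3(S^2)$ acts on homotopy classes of oriented plane fields, with the Hopf map as $+1$. Write $\mathfrak s(\cdot)$ for the spin-c structure of a plane field.

**Theorem D** [H2, Theorem 3.1]. *Each orbit set $\alpha$ determines a homotopy class $I(\alpha)$ of oriented plane fields with the following properties.*

*(a) It is obtained by modifying $\xi$ in disjoint tubular neighborhoods of the orbits. Near each orbit, the modification depends up to homotopy only on the multiplicity.*

*(b) $\mathfrak s(I(\alpha))=\mathfrak s(\xi)+\operatorname{PD}[\alpha]$.*

*(c) If $Z$ is a relative homology class with boundary $\alpha-\beta$, then $I(\alpha)-I(\beta)=I(Z)$ modulo the divisibility of $c_1(\xi)+2\operatorname{PD}[\alpha]$.*

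We count zeros of a spinor. This device comes from [KM, §28], and Cristofaro-Gardiner [CG] used it to compare Hutchings's grading with the Seiberg–Witten grading. It also proves Theorem D directly, without the skein relation and the special surfaces in $Y$ used in [H2].

*Proof.* Identify plane fields with their positive normal vector fields. For a Hermitian line bundle $E$, the spinor bundle of $\mathfrak s(\xi)+c_1(E)$ is $E\oplus(E\otimes\xi)$. A nowhere zero section $(\sigma,\eta)$ determines the nowhere zero vector field
$$v(\sigma,\eta)=(|\sigma|^2-|\eta|^2)R+2\bar\sigma\eta,$$
which has that spin-c structure [KM, Lemma 28.1.1].

On each fiber, $v$ is the Hopf map. Suppose a section over $[-1,1]\times Y$ is nonzero on the boundary and has transverse zeros. Crossing a zero changes the section in a ball by a map to $S^3$ of degree $\pm1$. Hence $[v|_{s=1}]-[v|_{s=-1}]$ is the signed number of zeros.

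Given $\alpha$, choose $\tau$ and a link $L_\alpha$ made of one braid around each orbit, with as many strands as the multiplicity. Let $E$ be the line bundle dual to $L_\alpha$, with its tautological section $\sigma$ vanishing transversely on $L_\alpha$. Then $E|_{L_\alpha}$ is the normal bundle, so $\tau$ trivializes both $E$ and $\xi$ along $L_\alpha$. Choose $\eta$ supported near $L_\alpha$ and equal to $1$ on it in these trivializations. Define
$$I(\alpha)=[v(\sigma,\eta)]-w_\tau(L_\alpha)+\sum_{(\gamma,m)\in\alpha}\sum_{k=1}^m\operatorname{CZ}_\tau(\gamma^k).$$
Here $w_\tau$ is the total writhe, and each orbit's integer correction is made inside its own neighborhood. Near $L_\alpha$ the field is $(|z|^2-1,2\bar z)$ in a normal coordinate $z$, so this is the class defined in [H2]. Property (b) is immediate.

For (c), make these choices independently for $\alpha$ and $\beta$. Represent $Z$ by an embedded surface $\Sigma\subset[-1,1]\times Y$ with boundary $L_\alpha-L_\beta$. Such a surface is obtained by resolving the double points of a generic representative. The line bundle dual to $\Sigma$ and its tautological section extend the pairs $(E,\sigma)$ at the two ends. Extend $\eta$ generically.

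The zeros of $(\sigma,\eta)$ are exactly the zeros of $\eta|_\Sigma$, which is a section of $\mathcal N\otimes\xi$. By (6), their signed number is
$$c_\tau(Z)+c_\tau(\mathcal N)=c_\tau(Z)+Q_\tau(Z)+w_\tau(L_\alpha)-w_\tau(L_\beta).$$
Substituting in the definition of $I(\alpha)$ gives (c).

Finally take $\beta=\alpha$, and let $Z$ be the class of the cylinders over the orbits, for which $I(Z)=0$. The calculation shows that $I(\alpha)$ does not depend on the choices. In this case $\Sigma$ and the support of $\eta$ can be kept over the tubular neighborhoods. So the calculation applies to each neighborhood separately, relative to its boundary, which proves (a). ∎

## References

[CG] D. Cristofaro-Gardiner, *The absolute gradings on embedded contact homology and Seiberg–Witten Floer cohomology*, Algebr. Geom. Topol. 13 (2013); arXiv:1208.3010.

[E] A. Edrei, *Sums of deficiencies of meromorphic functions*, J. Analyse Math. 14 (1965).

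[H1] M. Hutchings, *An index inequality for embedded pseudoholomorphic curves in symplectizations*, J. Eur. Math. Soc. 4 (2002), 313–361.

[H2] M. Hutchings, *The embedded contact homology index revisited*, CRM Proc. Lecture Notes 49 (2009), 263–297; arXiv:0805.1240.

[H3] M. Hutchings, *Lecture notes on embedded contact homology*, in Contact and Symplectic Topology, Bolyai Soc. Math. Stud. 26 (2014), 389–484; arXiv:1303.5789.

[HWZ1] H. Hofer, K. Wysocki and E. Zehnder, *Properties of pseudoholomorphic curves in symplectisations I: Asymptotics*, Ann. Inst. H. Poincaré Anal. Non Linéaire 13 (1996).

[HWZ2] H. Hofer, K. Wysocki and E. Zehnder, *Properties of pseudo-holomorphic curves in symplectisations II: Embedding controls and algebraic invariants*, Geom. Funct. Anal. 5 (1995).

[KM] P. Kronheimer and T. Mrowka, *Monopoles and Three-Manifolds*, Cambridge University Press, 2007.

[M] D. McDuff, *The local behaviour of holomorphic curves in almost complex 4-manifolds*, J. Differential Geom. 34 (1991).

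[MS] D. McDuff and D. Salamon, *J-holomorphic Curves and Symplectic Topology*, AMS Colloquium Publications 52.

[MW] M. Micallef and B. White, *The structure of branch points in minimal surfaces and in pseudoholomorphic curves*, Ann. of Math. 141 (1995).

[R] J. Rooney, *Cobordism maps in embedded contact homology*, arXiv:1912.01048.

[S1] R. Siefring, *Relative asymptotic behavior of pseudoholomorphic half-cylinders*, Comm. Pure Appl. Math. 61 (2008); arXiv:math/0702356.

[S2] R. Siefring, *Intersection theory of punctured pseudoholomorphic curves*, Geom. Topol. 15 (2011); arXiv:0907.0470.
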